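\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title[Integrable functions of the Hessian]{The integrable functions of the Hessian\\ for solutions of the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all doubling functions $F$ such that $F(D^2u)$ is locally integrable for every strictly convex solution of $\lambda\le\det D^2u\le\Lambda$, and we compute the largest possible value of the integral up to a constant factor. In particular $\det(I+D^2u)$, and hence every minor of $D^2u$, belongs locally to weak $L^P$ with $P=(\sqrt\Lambda+\sqrt\lambda)/(\sqrt\Lambda-\sqrt\lambda)$, and the $k$-th largest eigenvalue belongs locally to weak $L^{kP}$. These exponents are sharp for $k<n$.
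\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, constants $0<\lambda<\Lambda$, and a bounded convex domain $\Omega\subset\R^n$. Throughout the paper a \emph{solution} is a convex function $u\in C(\overline\Omega)$ satisfying, in the Alexandrov sense,
\begin{equation}\label{MA}
\begin{cases}
\det D^2u=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad\text{for some measurable $f$ with }\lambda\le f\le\Lambda .
\end{equation}
The equation controls only the product of the eigenvalues of $D^2u$. We ask what it implies about the distribution of the whole matrix.

By the work of Caffarelli, solutions are strictly convex and $C^{1,\alpha}$ \cite{C1,C3}, and they belong to $W^{2,p}_{\rm loc}$ when $\Lambda/\lambda$ is close to $1$ in terms of $p$ \cite{C2}. Wang \cite{W} showed that some such restriction is needed for each $p>1$. For arbitrary $\lambda,\Lambda$, De Philippis and Figalli \cite{DF} proved that $\|D^2u\|\log^k(2+\|D^2u\|)$ is locally integrable for all $k$, and that $u\in W^{2,1}_{\rm loc}$. This was improved to $W^{2,1+\e}_{\rm loc}$ by De Philippis, Figalli and Savin \cite{DFS} and by Schmidt \cite{Sch}. The best exponent was found recently: $\|D^2u\|$ belongs locally to weak $L^P$, and in general not to $L^P$, where
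\[
P:=\frac{\sqrt\Lambda+\sqrt\lambda}{\sqrt\Lambda-\sqrt\lambda}.
\]
This is due to Lu, Yan, Yu and Zhou \cite{LYYZ} for $n=2$, and to Liu and Lu \cite{LL} for all $n$. Wu \cite{Wu} obtained a global version for optimal transport.

These results concern the norm of the Hessian. Here we treat general functions of the matrix $D^2u$, which need not be convex, monotone or rotation invariant, and we give a necessary and sufficient condition for their integrability.

Let $\cP$ be the set of positive definite symmetric $n\times n$ matrices. A Borel function $F:\cP\to(0,\infty)$ is \emph{doubling}, with constant $C_F$, if
\[
F(B)\le C_FF(A)\qquad\text{whenever }A/2\le B\le2A.
\]
A \emph{ray} is a continuous curve $\gamma:[1,\infty)\to\cP$ which, in some orthogonal splitting $\R^n=V\oplus V^\perp$ into nonzero subspaces, has the form
\[
\gamma(t)=X(t)\oplus Y(t)^{-1},\qquad \det X(t)=\det Y(t)=t,
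\]
where $X$ and $Y$ start at the identity and are nondecreasing as quadratic forms. For $n=2$ the rays are the rotations of ${\rm diag}(t,1/t)$. We set
\[
\cN(F):=\sup_{\gamma\text{ ray}}\int_1^\infty F(\gamma(t))\,\frac{dt}{t^{P+1}}.
\]

\begin{theorem}\label{reg}
Let $\Omega'\subset\subset\Omega$ be open and nonempty, and let $F$ be doubling. Then
\begin{equation}\label{twosided}
\frac1C\,\cN(F)\le\sup_{u\text{ solution}}\int_{\Omega'}F(D^2u)\le C\,\cN(F),
\end{equation}
where $C=C(n,\lambda,\Lambda,\Omega,\Omega',C_F)$. If $\cN(F)=\infty$, there is a solution with $\int_{\Omega'}F(D^2u)=\infty$.
\end{theorem}

Along any ray $t\le\det(I+\gamma(t))\le2^nt$. Hence $F(A)=\min\{\det(I+A)/s,1\}^{P+1}$ satisfies $\cN(F)\le Cs^{-P}$, with a doubling constant independent of $s$. This gives the estimate in the next statement. Its last assertion comes from the ray $t^{1/k}I_k\oplus t^{-1/(n-k)}I_{n-k}$.

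\begin{corollary}\label{minors}
Every solution satisfies
\[
\bigl|\{x\in\Omega':\ \det(I+D^2u(x))>s\}\bigr|\le C(n,\lambda,\Lambda,\Omega,\Omega')\,s^{-P}\qquad\forall\,s>0.
\]
Thus all the minors of $D^2u$ belong to $L^{P,\infty}_{\rm loc}(\Omega)$, and the $k$-th largest eigenvalue of $D^2u$ belongs to $L^{kP,\infty}_{\rm loc}(\Omega)$. For each $1\le k<n$ there is a solution whose $k$-th largest eigenvalue is not in $L^{kP}(\Omega')$.
\end{corollary}

Let us compare this with what was known. For minors of order one we recover the estimate of \cite{LYYZ,LL}. The proof in \cite{LL} also bounds $(D^2u)^{-1}$, which yields the above estimate for $n\le3$. In general those two bounds give the exponent $P/\min\{k,n-k\}$ for minors of order $k$, whereas Corollary \ref{minors} gives $P$.

Theorem \ref{reg} goes beyond the weak estimates already in the plane. For a unit vector $e\in\R^2$ we have $\gamma(t)e\cdot e=t\cos^2\vartheta+t^{-1}\sin^2\vartheta$ for some angle $\vartheta$, so \eqref{twosided} gives
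\[
\sup_{s>0}\int_{\Omega'}\|D^2u\|^P\min\Bigl\{\frac{u_{ee}}s,\frac s{u_{ee}}\Bigr\}\le C\qquad(n=2).
\]
In other words the strong $L^P$ estimate, which is false on $\Omega'$, holds uniformly on the slices $\{s\le u_{ee}\le2s\}$. We also note that, by restriction to sections, all our upper bounds apply locally to any strictly convex function with $\lambda\le\det D^2u\le\Lambda$.

The proof does not use the estimates of \cite{LYYZ,LL}. We deform $u$ by a flow $w_t=\psi(\log\det D^2w)$, with $\psi$ chosen so that the $P$-th power of each principal minor, multiplied by a suitable function of the determinant, is nondecreasing up to a divergence. This is a nonlinear counterpart of the use of Bellman functions along the heat flow by Nazarov and Volberg \cite{NV}. The defect in the monotonicity is a finite measure which charges every section where $f$ is not close to $\lambda$ or to $\Lambda$. We then show that, for a definite portion of this measure, the shapes of nested sections follow a ray.

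Section \ref{sec:prel} contains the facts on matrices and sections that we need. In Section \ref{sec:proof} we derive Theorem \ref{reg} from the existence of the measures just described, stated as Theorem \ref{main}. The latter is proved in Section \ref{sec:flow}.

\section{Properties of positive matrices and of sections}\label{sec:prel}

Multiplying $u$ by a constant changes $F(D^2u)$ by a bounded factor, so from now on
\[
\lambda=1/\kappa,\qquad\Lambda=\kappa>1,\qquad P=\frac{\kappa+1}{\kappa-1}.
\]
Constants depending only on $n$ and $\kappa$ are called \emph{universal}. For numbers or quadratic forms, $X\simeq Y$ means $Y/C\le X\le CY$.

For $A\in\cP$ and a subspace $V$, let $m_V(A)$ be the determinant of the quadratic form $A$ restricted to $V$ (equal to $1$ if $V=\{0\}$), and let $\ell_V:=\log m_V$. If $\nu_i$ are the eigenvalues of $A^{-1}B$, we put
\[
d(A,B):=\frac12\sum_i|\log\nu_i|,\qquad d(A):=d(I,A).
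\]
By the min-max principle, the maximum and minimum of $\ell_V(B)-\ell_V(A)$ over $V$ are $\sum(\log\nu_i)_+$ and $-\sum(\log\nu_i)_-$. Hence $d$ is a distance, invariant under linear changes of variables, and each $\ell_V$ is $1$-Lipschitz on $\cP_1:=\cP\cap\{\det=1\}$. For $B\in\cP_1$ we have $e^{d(B)}\le\det(I+B)$, and the right hand side is the sum of the principal minors of $B$. So, if $\mathcal V$ is the family of the $2^n$ coordinate subspaces,
\begin{equation}\label{coord}
e^{d(A,B)}\le2^n\max_{V\in A^{-1/2}\mathcal V}\frac{m_V(B)}{m_V(A)}\qquad\forall\,A,B\in\cP_1.
\end{equation}
We fix a maximal $1$-separated set $\cM\subset\cP_1$. Since $d$ is equivalent to the invariant Riemannian distance, a ball of radius $r$ contains at most $Ce^{Cr}$ points of $\cM$. A doubling function satisfies $F(B)\le Ce^{Cd(A,B)}F(A)$.

The next two lemmas show that a sequence which leaves the identity with bounded backtracking stays close to a ray.

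\begin{lemma}\label{monotone}
Let $X_0,\dots,X_N$ be positive definite quadratic forms on a space of dimension $k$, with $X_i\le KX_j$ for $i\le j$. Then there are forms $\tilde X_0\le\dots\le\tilde X_N$ such that $\tilde X_j\simeq X_j$, with constants depending only on $k$ and $K$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $j_0=0$, and let $j_{b+1}$ be the first $j>j_b$ with $X_j\ge2X_{j_b}$. This divides the indices into consecutive blocks $[j_b,j_b']$.

Fix a block. There is $e\ne0$ with $X_{j_b'}(e)\le2X_{j_b}(e)$, and so $X_{j_b}(e)/K\le X_j(e)\le2KX_{j_b}(e)$ throughout the block. Write any vector as $y=se+y'$, with $y'$ in the hyperplane $H$ which is $X_{j_b}$-orthogonal to $e$. Then $X_j(se)\le2KX_{j_b}(y)\le2K^2X_j(y)$, and by the triangle inequality
\[
X_j(y)\simeq X_{j_b}(se)+X_j(y').
\]
The inductive hypothesis on $H$ now gives forms $X_j'\simeq X_j$ which are nondecreasing within the block.

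For $j$ in the $b$-th block set $\tilde X_j:=X_j'+\sum_{c<b}X'_{j_c'}$. This sequence is nondecreasing. It is comparable to $X_j$ because $X'_{j_c'}\le CX_{j_{c+1}}\le C2^{c-b}X_j$.
\end{proof}

\begin{lemma}\label{ray}
Let $B_1,\dots,B_N\in\cP_1$ satisfy $d(B_i,B_j)\le d(B_j)-d(B_i)+R$ for all $i<j$, where $R\ge0$. Then there is a ray $\gamma$ such that $d\bigl(B_j,\gamma(e^{d(B_j)})\bigr)\le C(n,R)$ for all $j$.
\end{lemma}

\begin{proof}
The hypothesis still holds if we add $B_0:=I$. Choose a nontrivial splitting $V\oplus V^\perp$, invariant under $B_N$, with $B_N\ge I$ on $V$ and $B_N\le I$ on $V^\perp$. Set $X_j:=B_j|_V$ and $Y_j:=(B_j|_{V^\perp})^{-1}$, the restrictions being those of quadratic forms. The $1$-Lipschitz functions $\ell_V$ and $-\ell_{V^\perp}$ vanish at $I$ and equal $d(B_N)$ at $B_N$. Therefore
\begin{equation}\label{dets}
\log\det X_j,\ \log\det Y_j\in[d(B_j)-R,\,d(B_j)].
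\end{equation}
Since $B_j\le2(X_j\oplus Y_j^{-1})$ and $\det(X_j\oplus Y_j^{-1})\le e^R$, we get $B_j\simeq X_j\oplus Y_j^{-1}$. Thus, for $i<j$,
\[
d(X_i,X_j)+d(Y_i,Y_j)\le\frac12\log\frac{\det X_j}{\det X_i}+\frac12\log\frac{\det Y_j}{\det Y_i}+C.
\]
By the definition of $d$, this bounds from below the eigenvalues of $X_i^{-1}X_j$ and of $Y_i^{-1}Y_j$. Lemma \ref{monotone} then gives a nondecreasing sequence $\tilde X_j\simeq X_j$, and after multiplying by a constant we have $\tilde X_0\ge I$. Join $I,\tilde X_0,\dots,\tilde X_N$ by segments, continue with the multiples of $\tilde X_N$, and parametrize this path by its determinant. We obtain a nondecreasing curve $X(t)$ with $d(X(t),X(t'))=\frac12|\log(t/t')|$, so $X(e^{d(B_j)})\simeq X_j$ by \eqref{dets}. The curve $Y$ is built in the same way.
\end{proof}

We turn to the sections of a solution $u$,
\[
S(x,h):=\{y\in\Omega:\ u(y)<u(x)+\nabla u(x)\cdot(y-x)+h\}.
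\]
The \emph{shape} of $S=S(x,h)$ is the matrix $A_S=A(x,h)\in\cP_1$ for which the John ellipsoid of $S$ is homothetic to $\{A_Sy\cdot y<1\}$. To work \emph{in the frame of $S$} means to use the coordinates $h^{-1/2}A_S^{1/2}(\,\cdot\,-x)$, to subtract from $u$ its tangent plane at $x$, and to divide by $h$. This leaves the Hessian determinant unchanged. The following properties are classical, see \cite[Chapter 3]{G}, \cite[Chapter 4]{Fi} and \cite[Section 2]{DF}.

\begin{proposition}\label{secprop}
There are universal constants $\theta\ge2$, $\sigma\in(0,1/2]$ and $C$ with the following property. Given $K\subset\subset\Omega''\subset\Omega$, there is $\rho_0>0$, depending only on $n$, $\kappa$, $\diam\Omega$ and $\dist(K,\partial\Omega'')$, such that for $x,y\in K$ and $h'\le h\le\rho_0$:
\begin{itemize}
\item[(i)] $S(x,\theta h)\subset\subset\Omega''$ and $|S(x,h)|\simeq h^{n/2}$;
\item[(ii)] if $S(y,h')$ meets $S(x,h)$, then $S(y,h')\subset S(x,\theta h)$;
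\item[(iii)] in the frame of $S(x,h)$, the section $S(x,\tau h)$ contains $B(0,\tau/C)$ and is contained in $B(0,C\tau^\sigma)$, for all $0<\tau\le1$.
\end{itemize}
\end{proposition}

We record some consequences. Two intersecting sections with comparable heights have shapes at bounded distance. By (i) and (iii),
\begin{equation}\label{ecc}
C^{-1}\tau^{1-2\sigma}A(x,h)\le A(x,\tau h)\le C\tau^{-1}A(x,h)\qquad(0<\tau\le1).
\end{equation}
Vitali's selection is available for any family of sections which is finite or has dyadic heights: proceeding from the largest height, one finds disjoint members $S(x_i,h_i)$ such that each member $S(x,h)$ meets one of them with $h_i\ge h$, and so lies in $S(x_i,\theta h_i)$.

Finally, if $w\in C^2(Z)$ is convex and bounded and $Z'\subset\subset Z$, the area formula for the injective map $x+\nabla w(x)$ gives
\begin{equation}\label{L1}
\int_{Z'}\det(I+D^2w)\le C\bigl(n,\sup|w|,\diam Z,\dist(Z',\partial Z)\bigr).
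\end{equation}
This controls the $L^1$ norms of $D^2w$ and of its cofactor matrix.

\section{Proof of Theorem \ref{reg}}\label{sec:proof}

We start with the upper bound, for which we may assume that $f$ and $u$ are smooth in $\Omega$. Indeed, extend $f$ by $1$ and mollify it. The corresponding solutions $u_j$ are smooth in $\Omega$ \cite{C1,C2}. Since the right hand sides converge in $L^1$, we have $u_j\to u$ in $W^{2,1}_{\rm loc}$ by \cite{DF2}. Along a subsequence $F(D^2u)\le C_F\liminf F(D^2u_j)$ a.e., and Fatou's lemma applies.

Fix $\Omega'\subset\subset\Omega_1\subset\subset\Omega_2\subset\subset\Omega_3\subset\subset\Omega$, and take $\rho_0$ from Proposition \ref{secprop} with $K=\Omega_2$, $\Omega''=\Omega_3$. A section is \emph{admissible} if its center is in $\Omega_1$ and its height is at most $\rho$. Here $\rho$ is chosen so that $C_*\rho\le\rho_0$ and $S(x,C_*\rho)\subset\Omega_2$ for $x\in\Omega_1$, where the universal constant $C_*$ exceeds the finitely many enlargement factors used below. For $S=S(x,h)$ we write $\hat S:=S\times[0,h]$.

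The analytic core of the paper is the following result.

\begin{theorem}\label{main}
There is a universal $\theta_1\ge1$ with the following property. For every smooth solution $u$ and every subspace $V$ there is a nonnegative measure $\mu_V$ on $\Omega_3\times[0,\infty)$ such that, for each admissible $S=S(x,h)$:
\begin{itemize}
\item[(a)] $\mu_V\bigl(S(x,\theta h)\times[0,h]\bigr)\le C\,m_V(A_S)^P|S|$, with $C$ universal;
\item[(b)] if the mean of $f$ over $S(x,h/\theta_1)$ lies in $[\lambda+\e,\Lambda-\e]$ for some $\e>0$, then $\mu_V(\hat S)\ge c_\e\,m_V(A_S)^P|S|$, with $c_\e=c(n,\kappa,\e)>0$.
\end{itemize}
\end{theorem}

An admissible section as in (b) will be called \emph{$\e$-mixed}. Inside the other sections the shape rarely changes. This is a version of Caffarelli's density estimate \cite{C2}, and we follow his argument.

\begin{lemma}\label{density}
There is a universal $L_0$ such that, for each $\delta>0$, the following holds with some $\e=\e(n,\kappa,\delta)>0$. If $S(x,4\theta\theta_1h)$ is admissible and not $\e$-mixed, then all $y\in S(x,h)$ outside a set of measure $\delta|S(x,h)|$ satisfy
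\[
d\bigl(A(y,h'),A(x,h)\bigr)\le L_0\qquad\forall\,h'\le h.
\]
\end{lemma}

\begin{proof}
Take any sequence of solutions and sections satisfying the hypothesis with $\e\to0$, and let $u_j$ be the solutions written in the frame of $S(x,h)$. Along a subsequence, $\int_{\{u_j<4\theta\}}|f_j-c|\to0$ with $c\in\{\lambda,\Lambda\}$. By compactness of normalized solutions we may assume that $u_j$ converges locally uniformly to a solution of $\det D^2u_\infty=c$ which equals $4\theta$ on the boundary of its domain. By Pogorelov's estimate, $u_\infty$ is smooth and $D^2u_\infty\ge c_0I$ in $O:=\{u_\infty<2\theta\}$, with $c_0$ universal.

Let $\Gamma_j$ be the convex envelope of $u_j-u_\infty/2$ in $O$, and let $K_j\subset O$ be the contact set. The Monge-Amp\`ere measure of $\Gamma_j$ is concentrated on $K_j$, and by Minkowski's determinant inequality its density is at most $(f_j^{1/n}-c^{1/n}/2)^n$. As $\Gamma_j\to u_\infty/2$ uniformly,
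\[
2^{-n}c\,|O|\le\liminf_j\int_{K_j}(f_j^{1/n}-c^{1/n}/2)^n=2^{-n}c\,\liminf_j|K_j|.
\]
So $|O\setminus K_j|\to0$. If $y\in K_j\cap\{u_j<1\}$, $h'\le1$ and $j$ is large, then $S(y,h')\subset\{u_j<\theta\}\subset O$. In $O$ the function $u_j$ exceeds its tangent plane at $y$ by at least $c_0|\cdot-y|^2/4$, so $S(y,h')\subset B(y,2\sqrt{h'/c_0})$. Since $|S(y,h')|\simeq(h')^{n/2}$, its shape is universally bounded. The lemma follows by contradiction.
\end{proof}

For $B\in\cM$ let
\[
E_B:=\{x\in\Omega':\ d(f(x)^{-1/n}D^2u(x),B)\le1\},
\]
and let $U_B$ be the union of the $\e$-mixed sections $S$ with $d(A_S,B)\le1$. The next lemma reduces the study of the first family of sets to that of the second.

\begin{lemma}\label{reduce}
For every $q\ge1$ there are $\e>0$ and $C$, independent of $u$, such that
\[
|E_B|\le Ce^{-qd(B)}+C\sum_{B'\in\cM}e^{-qd(B,B')}|U_{B'}|\qquad\forall\,B\in\cM.
\]
\end{lemma}

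\begin{proof}
Let $\theta_2:=4\theta^2\theta_1$. Fix a universal $L\ge L_0+2$ which bounds the distance between the shapes of intersecting sections whose heights have ratio at most $\theta_2$, and set $r_j:=(4j+1)L$. We call dyadic the heights $2^{-i}\rho$, $i\ge0$.

If an admissible section satisfies $d(A_S,B)\le r_{j+1}$, then $d(A_S)\ge d(B)-r_{j+1}$. By \eqref{ecc} and Proposition \ref{secprop}(iii), its height and its diameter are then less than $\omega_j:=Ce^{-c(d(B)-r_{j+1})}$. Let $N\ge0$ be the first index with $d(B)-r_{N+1}<s_0$. We fix the constant $s_0$ so large that $\sum_{j<N}\omega_j$ is less than both $\rho/\theta_2$ and $\dist(\Omega',\partial\Omega_1)$. Let $\Omega'_0:=\Omega'$, let $\Omega'_{j+1}$ be the $\omega_j$-neighborhood of $\Omega'_j$, and for $j\le N$ put
\[
H_j:=\{x\in\Omega_j':\ d(A(x,h),B)\le r_j\text{ for some dyadic }h\}.
\]
Since $A(x,h)\to f(x)^{-1/n}D^2u(x)$ as $h\to0$, we have $E_B\subset H_0$.

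Let $j<N$. For $x\in H_j$ let $h_x$ be the largest dyadic height with $d(A(x,h_x),B)\le r_j+3L$. Vitali's selection gives disjoint sections $S_i=S(x_i,h_i)$ among the $S(x,h_x)$, and $S_i\subset H_{j+1}$ by the choice of $L$. By maximality $d(A(x_i,2h_i),B)>r_j+3L$, so $d(A(x_i,\theta h_i),B)>r_j+2L$. A point $x\in H_j$ assigned to $S_i$ therefore lies in $S(x_i,\theta h_i)$ and satisfies $d(A(x,h),A(x_i,\theta h_i))>L_0$ for some $h\le h_x\le h_i$.

If $S(x_i,\theta_2h_i)$ is not $\e$-mixed, these points have measure at most $C\delta|S_i|$ by Lemma \ref{density}. If it is $\e$-mixed, they lie in some $U_{B'}$ with $d(B,B')\le r_{j+1}+1$. Hence
\[
|H_j|\le C\delta|H_{j+1}|+\sum_{d(B,B')\le r_{j+1}+1}|U_{B'}|,
\]
with $C$ universal. Choose $\delta$ so that $C\delta=e^{-4Lq}$, iterate, and use $|H_N|\le|\Omega|$ together with $(4N+5)L>d(B)-s_0$.
\end{proof}

The sets $U_B$ are estimated through Theorem \ref{main}. This is where rays appear.

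\begin{lemma}\label{carleson}
For each $\e>0$ we have $\sum_{B\in\cM}F(B)|U_B|\le C\cN(F)$, where $C$ depends only on $n,\kappa,\Omega,\Omega',C_F,\e$.
\end{lemma}

\begin{proof}
By \eqref{coord}, it is enough to fix $V\in\mathcal V$ and to sum over a finite set of $B\in\cM$ with $m_V(B)\ge2^{-n}e^{d(B)}$. For each of them, inner regularity and Vitali's selection give a finite disjoint family $\cF_B$ of $\e$-mixed sections with $d(A_S,B)\le1$ and $|U_B|\le C\sum_{S\in\cF_B}|S|$. Let $\cF$ be the disjoint union of these families.

Let $R$ be a large constant and let $S=S(x,h)\in\cF$. We say that $S'\in\cF$ is \emph{bad for $S$} if it meets $S$, has height at most $h$, and
\begin{equation}\label{bad}
d(A_S,A_{S'})>\ell_V(A_{S'})-\ell_V(A_S)+R.
\end{equation}
Let $\cG(S)$ be what remains of $\hat S$ after removing $\hat S'$ for all $S'$ bad for $S$. We claim that
\begin{equation}\label{good}
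\mu_V(\cG(S))\ge\tfrac12c_\e\,m_V(A_S)^P|S|.
\end{equation}
To see this, let $S_i$ be a Vitali subfamily of the bad sections. The sets $\hat S_i$ are disjoint and lie in $S(x,\theta h)\times[0,h]$. Using \eqref{coord}, and then (b) and (a) for each subspace $W\in A_S^{-1/2}\mathcal V$, we find
\[
\sum_ie^{Pd(A_S,A_{S_i})}|S_i|\le C\sum_W m_W(A_S)^{-P}\sum_i\mu_W(\hat S_i)\le C|S|.
\]
By (a) and \eqref{bad}, the $\mu_V$-measure of the removed set is thus at most
\[
C\sum_im_V(A_{S_i})^P|S_i|\le Ce^{-PR}m_V(A_S)^P|S|.
\]
Together with (b), this gives \eqref{good} for $R=R(n,\kappa,\e)$ large.

It follows from \eqref{good} that
\begin{equation}\label{fubini}
\sum_BF(B)|U_B|\le C\int\sum_B\sum_{S\in\cF_B}F(B)e^{-Pd(B)}\chi_{\cG(S)}\,d\mu_V.
\end{equation}
Fix a point, and list the sections $S_1,\dots,S_N\in\cF$ for which it belongs to $\cG(S_j)$, in order of nonincreasing height. The corresponding $B_1,\dots,B_N\in\cM$ are distinct, since each $\cF_B$ is disjoint. If $i<j$, the point lies in $\cG(S_i)\cap\hat S_j$, so $S_j$ is not bad for $S_i$ and \eqref{bad} fails for this pair. As $|\ell_V(B_j)-d(B_j)|\le n\log2$, we obtain
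\[
d(B_i,B_j)\le d(B_j)-d(B_i)+C\qquad\forall\,i<j.
\]
In particular those $B_j$ with $d(B_j)$ in a given unit interval lie in a ball of bounded radius, so their number is bounded. If $\gamma$ is the ray given by Lemma \ref{ray}, then
\[
\sum_jF(B_j)e^{-Pd(B_j)}\le C\sum_j\int_{e^{d(B_j)}}^{e^{d(B_j)+1}}F(\gamma(t))\frac{dt}{t^{P+1}}\le C\cN(F).
\]
This bounds the integrand in \eqref{fubini}. Finally, the union of all the sets $\hat S$ has $\mu_V$-measure at most $C$. Indeed, it suffices to apply (a) to a Vitali subfamily of $\{S(x,\rho)\}_{x\in\Omega_1}$, whose shapes are bounded.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{twosided}]
The sets $E_B$ cover $\Omega'$. Choose $q$ so large, in terms of $n$ and $C_F$, that $\sum_{B\in\cM}F(B)e^{-qd(A,B)}\le CF(A)$ for all $A\in\cP_1$. By Lemmas \ref{reduce} and \ref{carleson},
\[
\int_{\Omega'}F(D^2u)\le C\sum_BF(B)|E_B|\le CF(I)+C\sum_{B'}F(B')|U_{B'}|\le C\cN(F).\qedhere
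\]
\end{proof}

For the lower bound we use staircase laminates, which go back to \cite{Fa,AFS}. The pair of rank-one splittings below is the device used in \cite{LYYZ,LL}; we run it along an arbitrary ray. Let $\mathcal K:=\{A\in\cP:\lambda<\det A<\Lambda\}$.

\begin{lemma}\label{laminate}
Let $A,B\in\cP_1$, let $O$ be a bounded open set, and let $\e>0$. There is $\phi\in C_c^\infty(O)$ such that $|\phi|\le\e$, $A+D^2\phi\in\mathcal K$, $d(A,A+D^2\phi)\le d(A,B)+C$ with $C$ universal, and $A+D^2\phi=B$ on an open subset of $O$ of measure at least $(1-\e)e^{-Pd(A,B)}|O|$.
\end{lemma}

\begin{proof}
Recall the elementary splitting. Let $M=sM_1+(1-s)M_2$, with $0<s<1$ and $M_1-M_2$ a multiple of $e_i\otimes e_i$. On any bounded open set consider $\phi=\zeta(x)N^{-2}\chi(Nx_i)$, with $\zeta$ a cutoff, $\chi$ a suitable smooth periodic function, and $N$ large. Then $\phi$ is small, $M+D^2\phi$ is as close as we wish to the segment $[M_1,M_2]$, and it equals $M_1$ on an open subset whose relative measure is as close as we wish to $s$.

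After a linear change of variables, $A=I$ and $B$ is diagonal. We pass from $A$ to $B$ by finitely many moves, each multiplying one diagonal entry by $e^{-\tau}$ and another by $e^\tau$. The numbers $\tau>0$ can be taken arbitrarily small, with sum $d(A,B)$. Fix $\kappa'\in(1,\kappa)$. To perform a move, split the current matrix along the first entry into matrices with determinants $e^{-\tau}$ and $\kappa'$. Then split the former along the second entry into matrices with determinants $1$ and $1/\kappa'$. Both segments lie in $\mathcal K$, within a universal distance of the current matrix. The desired matrix receives the weight
\[
\frac{\kappa'-1}{\kappa'-e^{-\tau}}\cdot\frac{\kappa'e^{-\tau}-1}{\kappa'-1}=1-\frac{\kappa'+1}{\kappa'-1}\,\tau+O(\tau^2).
\]
The product of these weights tends to $e^{-Pd(A,B)}$ as $\max\tau\to0$ and $\kappa'\to\kappa$.
\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem \ref{reg}]
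The solution of \eqref{MA} with $f=1$ is smooth in $\Omega$. Cutting off its second order Taylor remainder near a point of $\Omega'$ makes it quadratic on a small ball and keeps its Hessian in $\mathcal K$. By Lemma \ref{laminate} we then get a solution $u_0$ with $D^2u_0=I$ on a nonempty open set $O\subset\subset\Omega'$, independent of $F$.

Let $\gamma$ be a ray and let $O_0\subset O$ be open and nonempty. Since $d(\gamma(e^j),\gamma(e^{j+1}))=1$, Lemma \ref{laminate} inductively gives solutions $u_j$ and decreasing open sets $O_j$ with
\[
u_{j+1}-u_j\in C_c^\infty(O_j),\qquad D^2u_j=\gamma(e^j)\text{ in }O_j,\qquad|O_j|=\tfrac12(1+2^{-j})e^{-Pj}|O_0|,
\]
and with $\sum_j\sup|u_{j+1}-u_j|$ as small as we like. The uniform limit $u$ is a solution, by weak continuity of the Monge-Amp\`ere measure. On $O_j\setminus O_{j+1}$ it coincides with $u_{j+1}$, so $D^2u=D^2u_{j+1}\simeq\gamma(e^j)$ a.e.\ there. Hence
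\[
\int_{O_0}F(D^2u)\ge c|O_0|\sum_{j\ge0}F(\gamma(e^j))e^{-Pj}\ge c|O_0|\int_1^\infty F(\gamma(t))\frac{dt}{t^{P+1}}.
\]
The choice $O_0=O$ gives the lower bound in \eqref{twosided}. If $\cN(F)=\infty$, we perform the construction in infinitely many disjoint balls of $O$, choosing in each a ray which makes the right hand side at least $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:flow}

Let $\psi\in C^{3,1}_{\rm loc}(\R)$ satisfy $\psi'>0$, and $|\psi|\le1/10$ on $[-\log\kappa,\log\kappa]$. Given a smooth function $b(x)$, we consider classical solutions of
\begin{equation}\label{flow}
w_t=\psi(\log\det D^2w-b),\qquad D^2w>0,\qquad|\log\det D^2w-b|\le\log\kappa.
\end{equation}
We write $w^{ij}$ for the inverse of $D^2w$ and $U^{ij}$ for its cofactor matrix, which is divergence free. When passing to the frame of a section of height $h$ we also divide time by $h$; this preserves the form of \eqref{flow}.

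No concavity is assumed on $\psi$ (nonconcave flows of this type on K\"ahler manifolds are studied in \cite{PZ}). As in \cite{An}, we first estimate $w_t$ and then use elliptic theory at each time.

\begin{lemma}\label{interior}
Let $w$ solve \eqref{flow} in $\overline Z\times[0,1]$, with $Z$ convex and $B(0,1/M)\subset Z\subset B(0,M)$. Assume that $w(\cdot,0)\ge w(0,0)=0$ and $w(\cdot,0)=1$ on $\partial Z$. Then in $B(0,r)\times[1-r,1]$ we have $D^2w\simeq I$, and $D^2w,D^3w,D^4w$ are bounded in a H\"older norm. All constants, including $r>0$, depend only on $n,\kappa,\psi,M,\|b\|_{C^3}$.
\end{lemma}

\begin{proof}
\emph{Step one: decay of oscillation.} Suppose for the moment that $w$ is defined for $t\in[-1,0]$, with the same normalization at $t=0$. We show that
\begin{equation}\label{osc}
\osc_{\{w(\cdot,0)<c\}\times[-c,0]}w_t\le(1-c)\osc_{Z\times[-1,0]}w_t,
\end{equation}
where $c>0$ depends on $b$ only through $\sup|b|$. The argument combines De Giorgi's method with the Alexandrov maximum principle.

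The convex set $Z':=\{w(\cdot,0)<1/2\}$ contains $Z/2$, and its distance from $\partial Z$ is bounded below by Alexandrov's estimate. Fix a standard bump function $\eta\ge0$, supported in $B(0,1/(2M))$, with $\int\eta=1$. One of the functions $(w_t-\inf w_t)/\osc w_t$ and $(\sup w_t-w_t)/\osc w_t$, which we call $v$, satisfies $\int\eta\,v(\cdot,0)\ge1/2$. Differentiating \eqref{flow} in time gives
\[
v_t=\psi'w^{ij}v_{ij},\qquad\text{that is,}\qquad\partial_t\bigl(e^b\beta(v)\bigr)=\partial_i(U^{ij}v_j).
\]
Here $\beta(0)=0$ and $\beta'(v)=e^{-b}\det D^2w/\psi'\simeq1$, which is a function of $v$ alone by \eqref{flow}. By \eqref{L1},
\[
\Bigl|\frac d{dt}\int\eta\,e^b\beta(v)\Bigr|=\Bigl|\int vU^{ij}\eta_{ij}\Bigr|\le C.
\]
So there are constants $c_1,\tau\in(0,1)$ with $|\{v(\cdot,t)\ge c_1\}\cap Z'|\ge c_1$ for all $t\in[-\tau,0]$.

Let $\mathcal Q:=Z'\times(-\tau,0]$ and $\omega:=\log(v+\e)$, with $\e$ small. We test the divergence form equation with $\zeta^2/(v+\e)$, where $\zeta(x)$ is a cutoff equal to $1$ on $Z'$. Since $\int_0^1\beta'(s)(s+\e)^{-1}ds\le C|\log\e|$ and $\int U^{ij}\zeta_i\zeta_j\le C$, we get $\iint_{\mathcal Q}U^{ij}\omega_i\omega_j\le C|\log\e|$. As $|\nabla\omega|^2\le C\,\Delta w\,U^{ij}\omega_i\omega_j$, the Cauchy-Schwarz inequality and \eqref{L1} give $\iint_{\mathcal Q}|\nabla\omega|\le C|\log\e|^{1/2}$. The $W^{1,1}$ Poincar\'e inequality for $(\log c_1-\omega)_+$ at each time now yields
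\[
|\{v\le\e\}\cap\mathcal Q|\le C|\log\e|^{-1/2}.
\]
Consider $\varphi:=\e(\tau/2-w+t)-v$. Since $w-t\ge w(\cdot,0)+\frac9{10}|t|$, we have $\varphi\le0$ on the parabolic boundary of $\mathcal Q$, and $\{\varphi>0\}\subset\{v\le\e\}$. Moreover $\varphi_t-\psi'w^{ij}\varphi_{ij}\le C\e$ and $\det(\psi'w^{ij})\ge1/C$. The Krylov-Tso maximum principle \cite{T}, which requires only this lower bound on the determinant of the coefficients, gives
\[
\sup_{\mathcal Q}\varphi\le C\e\,|\{\varphi>0\}\cap\mathcal Q|^{1/(n+1)}\le\e\tau/8
\]
if $\e$ is a small enough constant. Thus $v\ge\e\tau/8$ wherever $w-t\le\tau/4$, and \eqref{osc} follows.

\smallskip
\emph{Step two: conclusion.} For $t\in[0,1]$ the set $\{w(\cdot,t)<1/2\}$ is compactly contained in $Z$ and contains $\frac25Z$. So Proposition \ref{secprop} applies to $w(\cdot,t)-1/2$ there. Given $(x,t)\in\frac14Z\times[1/2,1]$, we iterate \eqref{osc} in the frames of the sections of $w(\cdot,t)$ centered at $x$. The section of height $h$ contains $B(x,ch)$, so we obtain a H\"older bound for $w_t$ in $\frac14Z\times[1/2,1]$, and hence for $\det D^2w$. Caffarelli's Schauder estimate \cite{C2} bounds $w(\cdot,t)$ in $C^{2,\alpha}(\frac18Z)$. Interpolating with $|w_t|\le1/10$, we see that $D^2w$ is H\"older continuous in time too. It remains to differentiate \eqref{flow} once and then twice in $x$, and to use the linear parabolic Schauder estimates.
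\end{proof}

We now attach a flow to the smooth solution $u$. By taking regularized maxima, we find a smooth function on $\R^n$ with positive definite Hessian, equal to $u$ near $\overline{\Omega_3}$ and to a quadratic polynomial outside a large ball. Repeating periodically its difference with this polynomial, we get a uniformly convex function $\bar u$ with periodic Hessian. Let $b:=(1-\chi)\log\det D^2\bar u$, where $0\le\chi\le1$ is the periodic extension of a cutoff which equals $1$ on $\Omega_3$ and is supported in the interior of $\{\bar u=u\}$. Then $|\log\det D^2\bar u-b|\le\log\kappa$.

The equation in \eqref{flow} has a short-time solution with $w(\cdot,0)=\bar u$ and $w-\bar u$ periodic. The maximum principle for $w_t$ preserves the last inequality in \eqref{flow}. On a bounded time interval, the sections of $w(\cdot,t)$ of a fixed small height $t_1$ are uniformly comparable to balls. Lemma \ref{interior}, rescaled to $[t,t+t_1]$, therefore prevents blow-up, and $w$ exists for all $t\ge0$.

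The extension plays no further role, since $b=0$ in $\Omega_3$. For $x\in\Omega_2$ and $0<t\le\rho_0$, Lemma \ref{interior} in the frame of $S(x,t)$ gives
\begin{equation}\label{scale}
D^2w(x,t)\simeq A(x,t),\qquad|D^3w|_w\le Ct^{-1/2},\qquad|D^4w|_w\le Ct^{-1}.
\end{equation}
Here $|\cdot|_w$ is the norm induced by $D^2w(x,t)$, and the constants depend only on $n,\kappa,\psi$.

\medskip
Next we choose $\psi$. For $1<p\le P$ let $\kappa_p:=\frac{p+1}{p-1}\ge\kappa$, and define, for $|z|\le\log\kappa_p$,
\[
g(z):=\begin{cases}\kappa_p-e^z&\text{if }z\ge0,\\ e^{-pz}(\kappa_pe^z-1)&\text{if }z\le0.\end{cases}
\]
Both formulas give $g(0)=\kappa_p-1$ and $g'(0)=g''(0)=-1$. So $g\in C^{2,1}$, and $g>0$ except at the two endpoints. Moreover
\begin{align*}
N_1&:=-\bigl(g''+(2p-1)g'+p(p-1)g\bigr)=p(p+1)(e^z-1)_+,\\
N_2&:=-(g''-g')=p(p+1)e^{-pz}(1-e^z)_+.
\end{align*}
Fix $\e_0>0$ such that $(p+1)^2\e_0z^2\le N_1+N_2$, and define positive functions $r,G,a\in C^{2,1}$ by
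\[
r:=\frac g{\kappa_p}+\e_0z^2,\qquad\frac{G'}G=1+\frac{g'-(p+1)\e_0z_-^2}r,\qquad a:=\frac Gr.
\]
They satisfy
\begin{equation}\label{relations}
G'-G-ag'=-(p+1)\e_0az_-^2,\qquad(p+1)G-(p-1)ag=(p+1)\e_0az^2.
\end{equation}
We take $\psi(z):=\int_0^za$, with $G(0)$ so small that $|\psi|\le1/10$, and extend $\psi$ to $\R$. The resulting $w$ is called the \emph{$p$-flow} of $u$.

Fix a subspace $V$ of dimension $k$. In $\Omega_3\times[0,\infty)$ set
\[
z:=\log\det D^2w,\qquad m:=m_V(D^2w),\qquad\ell:=\log m,\qquad\Phi:=m^pg(z).
\]
Let $W^{ij}$ be the inverse of $D^2w|_V$, extended by zero on $V^\perp$, and let
\[
J^i:=m^p\bigl[a\,(pgW^{ij}+g'w^{ij})z_j+pG\,(W^{ij}z_j-w^{ij}\ell_j)\bigr].
\]
At a given point we use a basis which is orthonormal for $D^2w$ and whose first $k$ vectors span $V$. We denote by $\nabla'$ and $\nabla''$ the first $k$ and the last $n-k$ derivatives in this basis, and we put $Q:=\sum_{i\le k<j}\sum_lw_{ijl}^2$.

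\begin{lemma}\label{bellman}
Along the $p$-flow we have, for some $c=c(p)>0$,
\[
\cD:=\Phi_t-\dv J\ge c\,m^p\bigl(Q+z_+|\nabla'z|^2+z_-|\nabla''z|^2\bigr).
\]
\end{lemma}

\begin{proof}
Since $w_t=\psi(z)$, we have $\Phi_t=m^p(pgW^{ij}+g'w^{ij})(az_j)_i$. Differentiating $\ell$ and $z$ twice, the fourth derivatives cancel and we find
\[
w^{ij}\ell_{ij}-W^{ij}z_{ij}=\sum_{i\le k}\sum_{j,l}w_{ijl}^2-\sum_{i,j\le k}\sum_lw_{ijl}^2=Q.
\]
The cofactor matrices $e^zw^{ij}$ and $e^\ell W^{ij}$ are divergence free. Therefore, in the chosen basis,
\begin{align*}
m^{-p}\cD={}&pGQ+p\bigl(pG\nabla\ell+(G'-G)\nabla z\bigr)\cdot\nabla\ell
-a\bigl(pg'\nabla\ell+(g''-g')\nabla z\bigr)\cdot\nabla z\\
&-p\bigl((p-1)(G+ag)\nabla'\ell+(G'+ag')\nabla'z\bigr)\cdot\nabla'z.
\end{align*}
We substitute $\nabla'\ell=\xi+\nabla'z$ and use \eqref{relations}. This gives
\begin{align*}
m^{-p}\cD=pGQ&+\bigl[p^2G|\xi|^2+p(p+1)\e_0az_+^2\,\xi\cdot\nabla'z+aN_1|\nabla'z|^2\bigr]\\
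&+\bigl[p^2G|\nabla''\ell|^2-p(p+1)\e_0az_-^2\,\nabla''\ell\cdot\nabla''z+aN_2|\nabla''z|^2\bigr].
\end{align*}
Since $a\e_0z^2\le G$, the choice of $\e_0$ gives $((p+1)\e_0az_+^2)^2\le GaN_1$ and $((p+1)\e_0az_-^2)^2\le GaN_2$. By Young's inequality the two brackets are at least $\frac34aN_1|\nabla'z|^2$ and $\frac34aN_2|\nabla''z|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$ be the $P$-flow, and define
\[
\mu_V:=\Phi(\cdot,0)\,dx\otimes\delta_{t=0}+\cD\,dx\,dt.
\]
This is a nonnegative measure. We work in the frame of an admissible section $S=S(x,h)$. The measure $\mu_V$ corresponds to $h^{n/2}m_V(A_S)^P$ times the measure $\mu$ defined in the same way from the rescaled flow and the subspace $A_S^{1/2}V$. All the estimates below are uniform in the subspace.

Fix a universal $R_0$ such that the image of $S(x,\theta h)$ lies in $B(0,R_0)$. By Proposition \ref{secprop}(iii), applied to larger sections, each ball $B(0,R)$ lies in the image of $S(x,C(R)h)$. In particular $|w|\le C$ in $B(0,3R_0)\times[0,1]$, and \eqref{L1} gives
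\begin{equation}\label{L1bis}
\int_{B(0,2R_0)}\det(I+D^2w(\cdot,t))\le C\qquad(0\le t\le1).
\end{equation}
Together with $\det D^2w\ge\lambda$, this bound provides a point of $B(0,2R_0)$ where the ratios of the eigenvalues of the Hessian are at most $C_1^2$, with $C_1\ge1$ universal. We set $R_1:=(2+4C_1)R_0$, and we choose $\theta_1$ so that $B(0,R_1)$ lies in the image of $S(x,\theta_1h)$.

\smallskip
\emph{Step one: the flux is integrable in time.} The sections of height $1$ centered in $B(0,R_1)$ have bounded shapes. So \eqref{scale} and \eqref{ecc} show that each $p$-flow satisfies, in $B(0,R_1)\times(0,1]$,
\begin{equation}\label{flux}
C^{-1}t^{1-2\sigma}I\le D^2w\le Ct^{-1}I,\qquad|J|\le Ct^{\sigma-1/2}|J|_w\le Ct^{\sigma-1}m^p.
\end{equation}
The gain $t^\sigma$ allows us to remove the cutoff errors by a finite iteration, as is done for a different inequality in \cite{LL}.

Fix a universal $p\in(1,P)$ with $n(P-p)\le\sigma/2$, and let $\tilde m$ be the minor of the $p$-flow. Since $\kappa_p>\kappa$, we have $g(z)\simeq1$ along this flow. We integrate Lemma \ref{bellman} against a cutoff in space, between the times $t$ and $1$. For $2R_0\le R<R'\le3R_0$ this yields
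\[
\int_{B(0,R)}\tilde m^p(\cdot,t)\le C+\frac C{R'-R}\int_t^1s^{\sigma-1}\int_{B(0,R')}\tilde m^p(\cdot,s)\,ds.
\]
A bound $Ct^{-N}$ on the larger ball thus gives a bound $Ct^{-(N-\sigma/2)_+}$ on the smaller one. Starting from $N=np$, after finitely many steps we reach $\int_{B(0,2R_0)}\tilde m^p\le C$. By \eqref{scale}, the minor $m$ of the $P$-flow is comparable to $\tilde m$, and $m^{P-p}\le Ct^{-\sigma/2}$. Hence the $P$-flow satisfies
\[
\int_{B(0,2R_0)}|J(\cdot,t)|\le Ct^{\sigma/2-1}.
\]
Fix a cutoff $0\le\eta\le1$, compactly supported in $B(0,2R_0)$ and equal to $1$ on $B(0,R_0)$. Integrating $\Phi_t=\cD+\dv J$, we conclude that
\begin{equation}\label{balance}
\Bigl|\int_{\R^n\times[0,t]}\eta\,d\mu-\int\eta\,\Phi(\cdot,t)\Bigr|\le Ct^{\sigma/2}\qquad(0<t\le1).
\end{equation}
Since $\Phi(\cdot,1)\le C$, the choice $t=1$ proves (a).

\smallskip
\emph{Step two: proof of (b).} We use the frame of the inner section in (b), whose shape and volume are comparable to those of the outer one. Writing $f(t):=\det D^2w(\cdot,t)$, the hypothesis implies that
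\begin{equation}\label{mixed}
\int\eta\,(f(t)-\lambda)\ge c\e,\qquad\int\eta\,(\Lambda-f(t))\ge c\e
\end{equation}
at $t=0$. By \eqref{L1bis}, $|\frac d{dt}\int\eta f(t)|=|\int w_tU^{ij}\eta_{ij}|\le C$. So \eqref{mixed} persists, with a smaller universal $c$, for $t\le\delta$ if $\delta$ is small in terms of $\e$.

It suffices to bound $\mu(B(0,R_1)\times[0,1])$ from below. Suppose that this quantity tends to zero along a sequence of solutions, sections and subspaces. Fix $\delta$ as above, and choose times $t_j\in[\delta/2,\delta]$ with $\int_{B(0,R_1)}\cD_j(\cdot,t_j)\to0$. By \eqref{scale} and \eqref{flux}, along a subsequence $w_j(\cdot,t_j)$ converges in $C^3(B(0,R_1))$ to a uniformly convex function $w$, and the subspaces converge to some $V$. The limit satisfies \eqref{L1bis} and \eqref{mixed}. By \eqref{balance} and Lemma \ref{bellman} it also satisfies
\begin{equation}\label{limit}
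\int\eta\,m^Pg(z)\le C\delta^{\sigma/2},\qquad Q=0,\quad z_+\nabla'z=0,\quad z_-\nabla''z=0\quad\text{in }B(0,R_1).
\end{equation}

We claim that $z$ does not change sign in $B(0,2R_0)$. Let $V'(y)$ be the $D^2w(y)$-orthogonal complement of $V$. In linear coordinates adapted to a given point, $V'(y)$ is the graph of the matrix $-\sum_{l\le k}W^{il}w_{lj}$, $i\le k<j$. The derivatives of this matrix vanish at that point because $Q=0$. Hence $V'$ is constant. By the choice of $C_1$, the projection onto $V$ along $V'$ has norm at most $C_1$. So for $y_1,y_2\in B(0,2R_0)$ the planes $y_1+V$ and $y_2+V'$ meet inside $B(0,R_1)$. By \eqref{limit}, within this ball $z_+^2$ is constant on the first plane and $z_-^2$ is constant on the second. This excludes $z(y_1)>0>z(y_2)$ and proves the claim.

Now $g(z)=\Lambda-e^z$ for $z\ge0$, while $g(z)\ge e^z-\lambda$ for $z\le0$. In either case \eqref{mixed} gives $\int\eta\,g(z)\ge c\e$. Also $\lambda\le m\,m_{V^\perp}(D^2w)\le m\det(I+D^2w)$, so $\int\eta/m\le C$ by \eqref{L1bis}. H\"older's inequality and \eqref{limit} yield
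\[
c\e\le\Bigl(\int\eta\,g\,m^P\Bigr)^{\frac1{P+1}}\Bigl(\int\frac{\eta\,g}m\Bigr)^{\frac P{P+1}}\le C\delta^{\frac\sigma{2(P+1)}}.
\]
The constants $c$ and $C$ do not depend on $\delta$, so this is false for $\delta$ small. This proves (b), and completes the proofs of Theorems \ref{main} and \ref{reg}.
\end{proof}

\end{document}
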